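\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\sP}{\mathsf P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Rigorous stability and thresholdless instability of exact solitons of the higher-dimensional $\PT$-symmetric nonlinear Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We consider the exact solitons of the $n$-dimensional cubic nonlinear Schr\"odinger equation with $\PT$-symmetric generalized Scarf-II (GS-II) potentials, whose stability has so far been tested numerically. For values $0<\alpha<1$ of the localization parameter, we prove their linear stability in every dimension. The result covers small amplitudes, with an explicit dimension-independent gain-loss range for one of the potentials, and, for weak gain-loss, all but countably many defocusing amplitudes. In 1D, we further prove orbital and asymptotic stability in the energy space at finite amplitude and weak gain-loss, although neither power nor energy is conserved. The bound $\alpha<1$ cannot be raised: for $n\ge2$ and all $\alpha>1$ outside a discrete set, small solitons are destabilized by arbitrarily weak gain-loss. Finally, we construct a radial 3D potential with exact light bullets that are nonlinearly stable.

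\vspace{0.1in}
{\it Keywords:} Higher-dimensional nonlinear Schr\"odinger equation; $\PT$-symmetric potentials; asymptotic stability; embedded eigenvalues

\section{Introduction}

A non-Hermitian Hamiltonian can have a real spectrum if it commutes with the product of the parity $\mathcal P$ and the complex conjugation $\mathcal T$ \cite{BB}. In optics, such Hamiltonians describe waveguides with an even refractive index and an odd gain-loss profile. With the Kerr nonlinearity added they support solitons, which are known in closed form for the Scarf-II potential \cite{Mus,Shi}; see \cite{KYZ} for a review.

Chen, Yan and Malomed \cite{CYM} introduced two families of GS-II potentials, which depend on a localization parameter $\alpha$ and admit exact solitons in any dimension $n$. By computing spectra and simulating the propagation for $n\le3$, they found the solitons to be stable below a critical gain-loss strength, which grew with $\alpha$.

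Rigorous results are more limited. Nonlinear modes bifurcate from simple real eigenvalues \cite{DS}, and a Krein signature restricts the collisions of isolated stability eigenvalues \cite{CP}. Long-time nonlinear stability is known for special $\PT$-symmetric lattices having a Hamiltonian structure \cite{CP2}. For real potentials, small solitons are asymptotically stable in 3D \cite{GNT} and in 1D \cite{CM}, the 1D energy-space proof starting from the conservation of power and energy. We know of no proof of linear stability for the multi-dimensional solitons of \cite{Mus,CYM}, and of no proof of nonlinear stability for a soliton of the Kerr equation with a $\PT$-symmetric gain-loss potential.

In this paper we obtain the following results.
\begin{itemize}
\item For $0<\alpha<1$, the solitons of \cite{CYM} are linearly stable in every dimension, in a parameter region that contains arbitrarily large amplitudes (Theorem 1).
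\item In 1D they are also orbitally and asymptotically stable under arbitrary small $H^1$ perturbations (Theorem 2).
\item For $n\ge2$ and $\alpha>1$ outside a discrete set, the critical gain-loss strength of small solitons is zero (Theorem 3). In this regime the trend found in \cite{CYM} is therefore reversed.
\item A radial 3D potential supports exact, nonlinearly stable light bullets (Theorem 4).
\end{itemize}
We use Kato's smoothing theory \cite{Kato}, the virial functional of Kowalczyk, Martel and Mu\~noz \cite{KMM}, its combination with smoothing due to Cuccagna and Maeda \cite{CM,CM2}, and the 3D scheme of \cite{GNT}. The mechanism behind Theorem 3, in which gain and loss turn a bound state in the continuum into a growing mode, was described for linear systems in \cite{KMKT,Zheng}.

The paper is arranged as follows. Sec.~2 presents the model and the linear estimates. Sec.~3 treats the solitons in the GS-II potentials, and Sec.~4 those in the radial potential. Sec.~5 gives the conclusions.

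\section{The higher-dimensional $\PT$-symmetric NLS equation}

\subsection{The GS-II potentials and exact nonlinear modes}

The beam envelope obeys
\begin{equation}\label{nls}
i\psi_z+\left[\nabla^2+V(\bm x)+iW(\bm x)+g|\psi|^2\right]\psi=0,\qquad \bm x\in\mathbb R^n,\quad g=\pm1 .
\end{equation}
Write $s=\operatorname{sech}$ and $\tau=\tanh$. The two potentials of \cite{CYM} are the cases $\beta=\alpha$ and $\beta=1$ of
\begin{equation}\label{pot}
V=\sum_{j=1}^n\left[\alpha(\alpha+1)s^2(x_j)+\kappa^2s^{2\beta}(x_j)\right]-\gamma\prod_{j=1}^ns^{2\alpha}(x_j),\qquad
W=w_0\sum_{j=1}^ns^\beta(x_j)\tau(x_j),
\end{equation}
where $\kappa=w_0/(2\alpha+\beta)$ measures the gain-loss, and $\gamma=g\phi_0^2$ is the signed peak intensity. Both cases are treated throughout. Define
\[
\ell=-\partial_x^2+\alpha^2-\alpha(\alpha+1)s^2-\kappa^2s^{2\beta}-iw_0s^\beta\tau,\qquad
\chi=s^\alpha e^{i\kappa\Theta},\qquad \Theta(x)=\int_0^xs^\beta ,
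\]
so that $\ell\chi=0$. Let $L=\sum_j\ell^{(j)}$, where $\ell^{(j)}$ acts on $x_j$, and let $q=\prod_j\chi(x_j)$ and $u=|q|$. The substitution $\psi=\phi_0e^{in\alpha^2z}\Psi$ gives
\begin{equation}\label{Psi}
i\Psi_z=L\Psi-\gamma(|\Psi|^2-u^2)\Psi ,
\end{equation}
and the exact soliton of \cite{CYM} is $\Psi=q$. For $\kappa=0$ the operators are self-adjoint and are denoted by $\ell_0$ and $L_0$.

\subsection{The stability problem}

Setting $\Psi=q+f$ and linearizing, we obtain for $F=(f,\bar f)^T$
\begin{equation}\label{H}
iF_z=\cH F,\qquad \cH=\cD-\gamma\,\bm a\bm b,\qquad
\cD=\begin{pmatrix}L&0\\0&-\bar L\end{pmatrix},\quad
\bm a=\begin{pmatrix}q\\-\bar q\end{pmatrix},\quad \bm b=(\bar q,\ q).
\end{equation}
The phase mode satisfies $\cH\bm a=0$. Parity followed by the exchange of the two components anticommutes with $\cH$, so the spectrum is symmetric under $\lambda\to-\lambda$. We call the soliton {\it linearly stable} if the spectrum of $\cH$ is real and
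\[
\sup_{z\in\mathbb R}\ \inf_{c\in\mathbb C}\|e^{-iz\cH}F-c\,\bm a\|\le C\|F\|\qquad\text{for all }F\in L^2 .
\]
Here $\|\cdot\|$ is the $L^2$ or operator norm. We write $\langle\cdot,\cdot\rangle$ for the inner product, $(f,h)=\int fh$ for the bilinear pairing, and $\langle x\rangle=1+|x|$.

We use the weight $\rho=\prod_js^\delta(x_j)$. The number $\delta>0$ is so small that $q$, and the decaying potentials in 1D, are $O(\rho^4)$ together with their derivatives. Conjugation by $\rho^p$, $|p|\le3$, changes our operators by first-order terms of size $O(\delta)$. Hence, for small $\delta$, resolvents on a fixed compact part of the resolvent set, and Riesz projections, map $\rho^pL^2$ to $\rho^pH^2$ \cite{CT}. In particular, the generalized eigenfunctions of an isolated eigenvalue, and the adjoint ones, lie in $\rho^3H^2$.

For an operator $T$ such as $\ell$, $L$, $\cD$ or $\cH$, let $P_d$ be the finite-rank Riesz projection of the isolated eigenvalue $0$, with $P_d=0$ if $T$ is invertible. Let $P_c=1-P_d$. We say that $T$ has {\it property} (K) if all solutions of $iv_z=Tv+F$ on $[0,Z]$ satisfy
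\[
\|P_cv\|_{L^\infty_zL^2_x}+\|\rho P_cv\|_{L^2_zL^2_x}\le C\left(\|v(0)\|+\|\rho^{-1}F\|_{L^2_zL^2_x}\right),
\]
with $C$ independent of $Z$. By Kato's theorem \cite{Kato}, a self-adjoint invertible $T$ has (K) if $\rho(T-\lambda)^{-1}\rho$ is uniformly bounded for $\Im\lambda\ne0$.

\begin{lemma}
Let $T'$ have (K), and let $T-T'$ be a multiplication operator of size $O(\rho^2)$. If $T$ has no spectrum in $\Im\lambda>0$ and $\rho(T-\lambda)^{-1}P_c\rho$ is uniformly bounded there, then $T$ has (K).
\end{lemma}

\begin{proof}
Extend $F$ by zero and put $v_1=e^{-izT'}P_c'v(0)+e^{-z}P_d'v(0)$. Then $v-v_1$ has zero initial value and solves the equation for $T$ with the source
\[
F_1=F+(T-T')v_1+e^{-z}(T'+i)P_d'v(0).
\]
The $L^2_zL^2_x$ norms of $\rho v_1$ and $\rho^{-1}F_1$ are bounded by the right-hand side of (K). The Fourier--Laplace transform of $\rho P_c(v-v_1)$ is $-\rho(T-\lambda)^{-1}P_c\hat F_1(\lambda)$, which belongs to the Hardy class of the upper half-plane. The Paley--Wiener theorem therefore gives the required bound on $\rho P_cv$.

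Next, $y=P_cv$ solves $iy_z=T'y+(T-T')y+P_cF$, so (K) for $T'$ bounds $P_c'y$ in $L^\infty_zL^2_x$. The finite-dimensional part $P_d'y$ is bounded as well, because it and its $z$-derivative are bounded in $L^2_z$.
\end{proof}

\subsection{The linear spectral problem in the GS-II potential}

We denote the projections for $L$ by $\Pi_d,\Pi_c$, and those for $\cH$ by $\sP_d,\sP_c$.

\begin{lemma}
Let $0<\alpha<1$. There is $\kappa_0>0$, independent of $n$ and equal to $1/2$ for $\beta=1$, such that the following holds for $|\kappa|<\kappa_0$. The spectrum of $L$ is $\{0\}\cup[\alpha^2,\infty)$, the eigenvalue $0$ is simple, $L$ has (K), and, locally uniformly in $\kappa$,
\begin{equation}\label{decay}
\|\rho e^{-izL}\Pi_c\rho\|\le C\langle z\rangle^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
{\it The case $n=1$.} Let $f_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, be the Jost solutions of $\ell f=(\alpha^2+k^2)f$, and let $\cW(k)$ be their Wronskian. The usual Volterra iteration \cite{DT} does not require a real potential. For $\Im k\ge0$ it gives $|e^{\mp ikx}f_\pm|\le C(1+\max(\mp x,0))$ and $\cW=-2ik+O(1)$. Hence the resolvent kernel $G_k=f_+(\max(x,y))f_-(\min(x,y))/\cW$ obeys
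\begin{equation}\label{kernel}
|G_k(x,y)|\le C\langle x\rangle/|\cW(k)| .
\end{equation}
As the potential decays exponentially, the same iteration continues $r(k)=\rho G_k\rho$ meromorphically to a strip around the real axis, with $\|r(k)\|\le C/|\cW(k)|$.

For $\beta=1$, and also for $\kappa=0$, the known transmission amplitude $-2ik/\cW$ of the Scarf-II potential \cite{LCV,Yadav} gives
\[
\cW(k)=\frac{2\,\Gamma(1-ik)^2\,\Gamma(\frac12-ik)^2}{\Gamma(-\alpha-ik)\,\Gamma(1+\alpha-ik)\,\Gamma(\frac12+\kappa-ik)\,\Gamma(\frac12-\kappa-ik)} .
\]
If $|\kappa|<1/2$, the only zero in $\Im k\ge0$ is the simple zero $k=i\alpha$. For $\beta=\alpha$ and small $\kappa$, the same follows from Rouch\'e's theorem and $\ell\chi=0$. This determines the spectrum, and by (\ref{kernel}) the operator $\rho(\ell-\lambda)^{-1}P_c\rho$ is uniformly bounded off the cut.

The operator $T'=-\partial_x^2+\alpha^2+s^2$ has a positive potential, so its Wronskian has no zeros in $\Im k\ge0$. It has (K) by (\ref{kernel}) and Kato's theorem, and Lemma 1 gives (K) for $\ell$. In particular $e^{-iz\ell}$ is uniformly bounded for $z\ge0$, and for $z\le0$ by $\PT$ symmetry.

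To prove (\ref{decay}), collapse the Dunford integral for $e^{-(\varepsilon+iz)\ell}P_c$ onto the cut. Then deform the path to $k=t-i\min(t,\delta_1)$, $t\ge0$, with $\delta_1$ small, and let $\varepsilon\to0$. For $z>0$ this gives
\[
\rho e^{-iz\ell}P_c\rho=\frac{e^{-i\alpha^2z}}{\pi i}\int e^{-izk^2}\,[r(k)-r(-k)]\,k\,dk .
\]
The norm of the integrand is at most $Ct^2e^{-2zt\min(t,\delta_1)}$, whose integral is $O(z^{-3/2})$ for $z\ge1$. Negative $z$ are covered by symmetry.

{\it The case $n\ge2$.} Write $\Pi_c=\sum_j\Pi_j$, where $\Pi_j=P_d^{(1)}\cdots P_d^{(j-1)}P_c^{(j)}$. The spectrum of a tensor sum of generators of holomorphic semigroups is the sum of their spectra \cite[Sec.~XIII.9]{RS}. Thus the spectrum of $L$ on the range of $\Pi_c$ is $[\alpha^2,\infty)$. The operator $\rho e^{-izL}\Pi_j\rho$ is a tensor product of one decaying factor and bounded ones, which gives (\ref{decay}).

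Finally, apply the 1D property (K) in the variable $x_j$ to $e^{iz(L-\ell^{(j)})}v$. The conjugating group is bounded and commutes with $P_c^{(j)}$ and $s^\delta(x_j)$, while $\rho\le s^\delta(x_j)$. This bounds $\Pi_jv$, and summing over $j$ gives (K).
\end{proof}

\section{Nonlinear modes and stability in the $\PT$-symmetric GS-II potential}

\subsection{Linear stability of the $n$-dimensional solitons}

Let $0<\alpha<1$. The admissible amplitudes are determined by the Birman--Schwinger operator
\[
B(\lambda)=u\left[(L_0-\lambda)^{-1}+(L_0+\lambda)^{-1}\right]u=u\,\frac{2L_0}{L_0^2-\lambda^2}\,u ,
\]
in which the zero mode cancels. It is compact for $\Im\lambda>0$, and by (\ref{decay}) it is the Fourier--Laplace transform of an integrable function. It is therefore compact and norm-continuous on $\Im\lambda\ge0$, and it vanishes at infinity. Put
\[
\gamma_*=\|B(\alpha^2)\|^{-1},\qquad
\cG=\{\gamma<\gamma_*:\ 1-\gamma B(\lambda)\ \text{is invertible for all }\Im\lambda\ge0\}.
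\]
The set $\cG$ is open and contains $0$. At $\kappa=0$, the value $\gamma_*$ is the focusing intensity at which the first internal mode leaves the continuum.

\begin{lemma}
The set $\cG$ contains all but countably many $\gamma<0$. For $n=1$ it contains all but countably many $\gamma<\gamma_*$.
\end{lemma}

\begin{proof}
If $\lambda^2$ is not real, then $\Im\langle f,Bf\rangle$ has the sign of $\Im\lambda^2$ unless $\Pi_c(uf)=0$, in which case $Bf=0$. For real $\lambda^2\le\alpha^4$ we have $0\le B(\lambda)\le B(\alpha^2)$. So, for $\gamma<\gamma_*$, invertibility can fail only at real $\lambda$ with $|\lambda|>\alpha^2$. As $B(-\lambda)=B(\lambda)^*$ there, we may take $\lambda>\alpha^2$.

{\it Local form of $B$.} The weighted spectral density of $\ell_0$ is $[r(k)-r(-k)]/(2\pi i)$, which is odd and analytic in $k$. It therefore equals $t^{1/2}$ times an analytic function of $t=k^2$. By convolution, the part of the spectral measure $u\,dE_{L_0}(\lambda)\,u$ with exactly $j$ variables in the continuum has the density $t_+^{3j/2-1}d_j(t)$, where $t=\lambda-j\alpha^2$. Here $d_j$ is compact, nonnegative on $[0,\infty)$, and analytic near this half-line.

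Consequently, near any $\lambda_1>\alpha^2$,
\[
B=B_1+\varphi B_2,\qquad B_1,B_2\ \text{compact and analytic},\qquad \Im B_1\ge0\ \text{for real }\lambda .
\]
We take $B_2=0$ unless $\lambda_1$ is one of the thresholds $j\alpha^2$, $2\le j\le n$. At a threshold we take $B_2=d_j(\lambda-\lambda_1)$ and $\varphi=\int_0^1t^{3j/2-1}(t-\lambda+\lambda_1)^{-1}dt$. Then $B_2\ge0$ and $\Im\varphi>0$ to the right of $\lambda_1$.

{\it Real branches.} The nonzero eigenvalues of $B_1$ are Puiseux series in $\lambda-\lambda_1$ \cite{Kbook}. If such a series is real along a sequence tending to $\lambda_1$ from one side, its coefficients on that side are real. It then contains no fractional powers. Indeed, continuing the first fractional power through the angle $\pi$ or $-\pi$ would give an eigenvalue with negative imaginary part at a real $\lambda$. So the series is real analytic on both sides of $\lambda_1$.

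Suppose that uncountably many $\gamma<0$ are missing from $\cG$. The pairs $(\lambda,1/\gamma)$ then accumulate away from the thresholds, and we obtain a real analytic eigenvalue $\mu(\lambda)<0$ of $B(\lambda)$ on an interval. It is nondecreasing, because $\Im\mu\ge0$ for small $\Im\lambda>0$. It thus has a finite negative limit at the left endpoint $\lambda_1$.

We claim that the branch continues through $\lambda_1$ if $\lambda_1>\alpha^2$. Taking the imaginary part of $\langle f,Bf\rangle=\mu\|f\|^2$ shows that its eigenvectors satisfy $B_2f=0$ and $B_1f=\mu f$. Hence $\mu$ extends real analytically through $\lambda_1$. The real analytic Fredholm family $(B_1-\mu)^*(B_1-\mu)+B_2^2$ is singular on the right of $\lambda_1$, and so also on the left. Therefore $\mu$ remains an eigenvalue of $B$, as claimed.

The branch thus reaches $\lambda=\alpha^2$ with a negative value, contradicting $B(\alpha^2)\ge0$. For $n=1$ there are no thresholds above $\alpha^2$. A positive branch would then continue, nondecreasing, to $\lambda=+\infty$, contradicting $\|B\|\to0$.
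\end{proof}

\begin{theorem}
Let $0<\alpha<1$ and $n\ge1$. The exact soliton is linearly stable in each of the following cases:
\begin{itemize}
\item[(a)] $|\kappa|<\kappa_0$, which for $\beta=1$ means $|w_0|<\alpha+\frac12$, and $|\gamma|$ is small enough, depending on $\alpha,\kappa,n$;
\item[(b)] $\gamma\in\cG$, and $|\kappa|$ is small enough, depending on $\alpha,\gamma,n$.
\end{itemize}
Moreover, $\cH$ has (K) in these cases.
\end{theorem}

\begin{proof}
Let $\Omega=\{\Im\lambda>0,\ |\lambda|\ge\alpha^2/2\}$ and $R=(\cD-\lambda)^{-1}$. By (\ref{decay}) and dominated convergence, $\rho R\rho$ is bounded on $\bar\Omega$ and is continuous in $\kappa$, uniformly in $\lambda$. At $\kappa=0$ we have $\bm bR\bm a=B$. So in both cases $1-\gamma\bm bR\bm a$ has a uniformly bounded inverse on $\bar\Omega$, and
\begin{equation}\label{res}
(\cH-\lambda)^{-1}=R+\gamma R\bm a\,(1-\gamma\bm bR\bm a)^{-1}\bm bR .
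\end{equation}
Thus $\rho(\cH-\lambda)^{-1}\rho$ is bounded on $\Omega$, and the circle $|\lambda|=\alpha^2/2$ lies in the resolvent set.

The circle stays there along a path from $\cD$ to $\cH$. In case (a) we vary $\gamma$. In case (b) we first vary $\gamma$ at $\kappa=0$, using the first paragraph of the proof of Lemma 3, and then vary $\kappa$. The circle therefore encloses two eigenvalues, counted with multiplicity. One is $0$, and so is the other, by the symmetry $\lambda\to-\lambda$.

Hence the spectrum is real, and $(\cH-\lambda)^{-1}\sP_c$ is bounded in the disc. Lemma 1 with $T'=\cD$ gives (K), and by symmetry $e^{-iz\cH}\sP_c$ is bounded for all real $z$. Finally, $e^{-iz\cH}\sP_dF=\sP_dF-iz\cH\sP_dF$, where the last term is a multiple of $\bm a$.
\end{proof}

\subsection{1D solitons and their nonlinear stability}

\begin{theorem}
Let $n=1$, $0<\alpha<1$ and $\gamma\in\cG$. There are $\varepsilon_0,C>0$ with the following property. If $d=\|\Psi(0)-q\|_{H^1}$ and $|\kappa|+d<\varepsilon_0$, then the solution of (\ref{Psi}) is global, and
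\[
\sup_{z\in\mathbb R}\ \inf_{\theta\in\mathbb R}\|\Psi(z)-e^{i\theta}q\|_{H^1}\le Cd .
\]
Further, there are a stationary mode $Q$ with $\|Q-q\|_{H^1}\le Cd$ and a phase $\theta(z)$ such that $e^{-i\theta(z)}\Psi(z)\to Q$ in $L^2_{\rm loc}$ as $z\to+\infty$.
\end{theorem}

The idea is that gain and loss change the energy of the perturbation only through its localized part, while this part is in turn controlled by the energy. We use the standard $H^1$ local theory \cite{Caz}; the identities below follow for $H^1$ solutions by approximation with $H^2$ ones. By $\PT$ symmetry it suffices to take $z\ge0$. In this subsection $\cH$, $\sP_d$ and $\sP_c$ refer to $\kappa=0$, and a function $\xi$ is identified with $(\xi,\bar\xi)^T$. We write $\|\xi\|_\rho=\|\rho\xi\|_{H^1}$.

\subsubsection{The soliton family and modulation equations}

Since $\gamma\|B(0)\|<1$, the form of $L_+=L_0-2\gamma u^2$ is $H^1$-coercive on $u^\perp$. We seek $Q_a=aq+y$, with $y$ $\PT$-symmetric and $(u,y)=0$, and a real $E_a$ such that
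\[
LQ_a-\gamma(|Q_a|^2-u^2)Q_a=E_aQ_a .
\]
At $a=1$, $\kappa=0$, the derivative in $(y,E)$ is $L_+\Re y+iL_0\Im y-Eu$. This is an isomorphism onto the $\PT$-symmetric functions. As in \cite{DS}, the implicit function theorem gives $Q_a\in\rho^3H^2$ and $E_a$, smooth in $(a,\kappa)$, with $Q_1=q$ and $E_1=0$.

The real-linear operator
\[
\mathcal J_a\xi=-i\left[(L-E_a+\gamma u^2-2\gamma|Q_a|^2)\xi-\gamma Q_a^2\bar\xi\right]
\]
is a small bounded perturbation of $-i\cH$. It satisfies $\mathcal J_a(iQ_a)=0$ and $\mathcal J_a\partial_aQ_a=-iE_a'Q_a$. Its Riesz projection for the circle $|\lambda|=\alpha^2/2$ has rank two, so its range is spanned by $\partial_aQ_a$ and $iQ_a$. Let $\Lambda_a\xi\in\mathbb R^2$ be the coordinates of the projection of $\xi$ in this basis. The map $\Lambda_a$ is a pairing with functions in $\rho^3H^2$ that depend smoothly on $(a,\kappa)$.

By the implicit function theorem, as long as $\Psi$ is near the orbit of $q$ we can write
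\[
\Psi=e^{i\theta}(Q_a+\xi),\qquad \Lambda_a\xi=0,\qquad |a(0)-1|+\|\xi(0)\|_{H^1}\le Cd .
\]
We work on an interval $[0,Z]$ on which $\varepsilon=|\kappa|+\sup|a-1|+M$ is small, where
\[
M=\|\xi\|_{L^\infty_zH^1},\qquad D=\|\rho\xi\|_{L^2_zH^1},\qquad Y=\|\rho\xi\|_{L^2_zL^2_x}.
\]
With $\sigma=\dot\theta+E_a$, Eq.~(\ref{Psi}) becomes
\[
\xi_z+\dot a\,\partial_aQ_a+i\sigma(Q_a+\xi)=\mathcal J_a\xi+i\gamma\left(2Q_a|\xi|^2+\bar Q_a\xi^2+|\xi|^2\xi\right).
\]
Apply $\Lambda_a$, and use $\Lambda_a\mathcal J_a\xi=0$, $\Lambda_a\xi_z=-\dot a(\partial_a\Lambda_a)\xi$ and $H^1\subset L^4\cap L^6$. This gives the first of the bounds
\begin{equation}\label{mod}
|\dot a|+|\sigma|\le C\|\xi\|_\rho^2,\qquad |\dot\theta|\le C\varepsilon,\qquad \|\sP_d\xi\|_{H^2}\le C\varepsilon\|\rho\xi\| .
\end{equation}
The second follows from $E_1=0$, and the third from $\Lambda_a\xi=0$. We rewrite the equation as
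\begin{align}
i\xi_z&=\dot\theta\xi+N+G,\qquad N=L_0\xi-\gamma u^2(\xi+\bar\xi)-\gamma|\xi|^2\xi,\label{xi}\\
G&=(L-L_0)\xi-2\gamma(|Q_a|^2-u^2)\xi-\gamma(Q_a^2-u^2)\bar\xi-\gamma(2Q_a|\xi|^2+\bar Q_a\xi^2)+\sigma Q_a-i\dot a\,\partial_aQ_a .\notag
\end{align}
Every term of $G$ is small and localized, so that
\begin{equation}\label{G}
\|\rho^{-2}G\|_{H^1}\le C\varepsilon\|\xi\|_\rho .
\end{equation}

\subsubsection{The energy balance}

For $\xi=\xi_1+i\xi_2$ define
\[
\mathcal E=\langle L_+\xi_1,\xi_1\rangle+\langle L_0\xi_2,\xi_2\rangle-\frac\gamma2\int|\xi|^4 .
\]
Suppose first that $\sP_d\xi=0$. Then $\xi$ lies in the range of $-i\cH$, which acts as $f\mapsto L_0f_2-iL_+f_1$, and so $\xi_1\perp u$. The quadratic part of $\mathcal E$ therefore controls $\xi_1$ and $\Pi_c\xi_2$ in $H^1$. The remaining component $i\Pi_d\xi_2$ is controlled by these two, since $\sP_d(iu)=iu$ and $\sP_d\xi=0$. In view of (\ref{mod}), $\mathcal E$ is thus comparable to $\|\xi\|_{H^1}^2$ for small $\varepsilon$.

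By (\ref{xi}), $\dot{\mathcal E}=2\Re\langle N,-i\dot\theta\xi-iG\rangle$. Only the localized term $u^2\bar\xi$ contributes to $\Re\langle N,i\xi\rangle$. Hence $|\dot{\mathcal E}|\le C\varepsilon\|\xi\|_\rho^2$, and
\begin{equation}\label{energy}
M^2\le Cd^2+C\varepsilon D^2 .
\end{equation}
It remains to prove $D\le CM$.

\subsubsection{Virial and smoothing estimates}

For $A\ge2/\delta$ put $\zeta=s^{1/A}$, $\Phi=\int_0^x\zeta^2$, $w=\zeta\xi$ and $X=\|w_x\|_{L^2_zL^2_x}$. The constants below do not depend on $A$. We have $e^{-|x|/A}\le\zeta\le2e^{-|x|/A}$, $|\Phi|\le\min(|x|,2A)$ and $\rho\le\zeta^2$. Together with $|w(x)|\le|w(0)|+|x|^{1/2}\|w_x\|$, these give
\begin{equation}\label{point}
D\le C(X+Y),\qquad \|w(x,\cdot)\|_{L^2_z}\le C\langle x\rangle^{1/2}(X+Y).
\end{equation}

For $\mathcal I=\Im\int\Phi\,\bar\xi\xi_x$, Eq.~(\ref{xi}) and $(\ln\zeta)''=-s^2/A$ yield
\[
\dot{\mathcal I}=2\|w_x\|^2-\frac1A\int s^2|w|^2-\frac\gamma2\int\zeta^2|\xi|^4+\mathcal R,\qquad
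|\mathcal R|\le C\|\rho\xi\|\,\|\xi\|_\rho+C\varepsilon\|\xi\|_\rho^2 .
\]
Here $\mathcal R$ collects the contributions of the potential in $L_0$, of $u^2(\xi+\bar\xi)$, and of $G$. The quartic term is treated as in \cite{KMM}. Integration by parts on each half-line gives
\[
S:=\int e^{2|x|/A}|w|^4\le2A\int e^{2|x|/A}|w|^3|w_x|\le4A\|\xi\|_{L^\infty}S^{1/2}\|w_x\| ,
\]
so that $\int\zeta^2|\xi|^4\le S\le CA^2\varepsilon^2\|w_x\|^2$. We integrate in $z$ and use $|\mathcal I|\le2AM^2$ and (\ref{point}). If $A\varepsilon$ is small, we obtain
\begin{equation}\label{vir}
X\le C(A^{1/2}M+Y).
\end{equation}

To bound $Y$, note that $\rho(\cH-\lambda)^{-1}\sP_c$ is uniformly bounded from $L^1$ to $L^2$ for $\Im\lambda>0$. On $\Omega$ this follows from (\ref{kernel}) and (\ref{res}), and in the disc from $L^1\subset H^{-1}$. By (K), the Paley--Wiener theorem and Minkowski's inequality, solutions of $iv_z=\cH v+F$ therefore satisfy
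\[
\|\rho\sP_cv\|_{L^2_zL^2_x}\le C\left(\|v(0)\|+\|F\|_{L^1_xL^2_z}\right).
\]
We apply this to $v=\zeta^2\xi$, for which the first component of the source is
\[
\zeta^2\left[G+(\dot\theta-\gamma|\xi|^2)\xi\right]-\frac4A\,\tau\zeta w_x-\frac2A\,s^2\zeta w .
\]
By (\ref{mod}), (\ref{G}), (\ref{point}) and $\|\zeta\|\le CA^{1/2}$, its $L^1_xL^2_z$ norm is at most $C(\varepsilon A^{3/2}+A^{-1/2})(X+Y)$.

Moreover, $1-\zeta^2\le2|x|/A$ and (\ref{point}) give $\|\rho(\xi-v)\|_{L^2_zL^2_x}\le CA^{-1}(X+Y)$. Writing $\xi=\sP_cv+\sP_c(\xi-v)+\sP_d\xi$ and using (\ref{mod}), we conclude that
\begin{equation}\label{smo}
Y\le CM+C(A^{-1/2}+\varepsilon A^{3/2})(X+Y).
\end{equation}

\begin{proof}[Proof of Theorem 2]
Fix $A$ large, and then take $\varepsilon$ small. Inequalities (\ref{vir}) and (\ref{smo}) give $D\le C(X+Y)\le C_AM$. After a further decrease of $\varepsilon$, (\ref{energy}) gives $M+D\le Cd$. By (\ref{mod}), $\int_0^Z|\dot a|\,dz\le Cd^2$. Thus $\varepsilon\le|\kappa|+Cd$, and for small $\varepsilon_0$ a continuity argument extends the solution and all the bounds to $Z=\infty$.

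In particular, $a(z)$ has a limit $a_\infty=1+O(d)$. Both $\|\rho\xi\|^2$ and, by (\ref{xi}), its derivative are bounded by the integrable function $C\|\xi\|_\rho^2$. Hence $\|\rho\xi(z)\|\to0$, and the theorem holds with $Q=Q_{a_\infty}$.
\end{proof}

\subsection{Thresholdless instability of the multi-dimensional solitons}

For $\alpha>1$ the 1D well has an odd bound state. In two or more dimensions this produces a mode embedded in the continuum, which gain and loss make unstable.

\begin{theorem}
Let $n\ge2$. There is a locally finite set $\mathcal A\subset[2+\sqrt2,\infty)$ such that, for each $\alpha>1$ outside $\mathcal A$ and all sufficiently small nonzero $\gamma$ and $\kappa$, the operator $\cH$ has an eigenvalue with
\begin{equation}\label{rate}
\Im\lambda=\gamma^2\kappa^2\left[\Gamma_0+O(|\gamma|+|\kappa|)\right],\qquad \Gamma_0>0 .
\end{equation}
The soliton is thus linearly unstable for both signs of the nonlinearity.
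\end{theorem}

\subsubsection{The embedded mode}

The eigenvalues of $\ell_0$ are $\nu_p=p(2\alpha-p)$, $0\le p<\alpha$. Take $m=1$ if $\alpha<2+\sqrt2$. Otherwise take the odd integer $m\ge3$ with $m<\alpha\le m+2$. Then
\[
\lambda_0=\nu_1+\nu_m=\alpha^2+k^2,\qquad k^2=2\alpha-1-(\alpha-m)^2\in(0,\nu_1).
\]
For $m=1$, no other sum of $\nu_p$'s equals $\lambda_0$, apart from added terms $\nu_0=0$. For $m\ge3$, a coincidence for all $\alpha$ would require $\sum p=m+1$ and $\sum p^2=m^2+1$, which forces the nonzero indices to be $1$ and $m$. Coincidences therefore occur for only finitely many $\alpha$ in each interval, and we put these in $\mathcal A$.

For small $\kappa$, let $\chi_p$ be the eigenfunctions of $\ell$, analytic in $\kappa$, real at $\kappa=0$, and normalized by $(\chi_p,\chi_p)=1$. Their eigenvalues are real, and $\PT\chi_p=(-1)^p\chi_p$. Let $P_p=\chi_p(\chi_p,\cdot)$ and $P_*=1-\sum_pP_p$.

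We work with functions symmetric under permutations of the variables. Let $e$ be the symmetrization of $\chi_1\otimes\chi_m\otimes\chi_0^{\otimes(n-2)}$, with $(e,e)=1$. It is $\PT$-symmetric, and $Le=\lambda_*e$ with $\lambda_*$ real and close to $\lambda_0$. For $\Im\lambda>0$ near $\lambda_0$ put
\[
R(\lambda)=(L-\lambda)^{-1}[1-e(e,\cdot)]=R_{\rm ch}+R_{\rm reg},\qquad
R_{\rm ch}=\sum_j(\ell^{(j)}-\lambda)^{-1}P_*^{(j)}\prod_{l\ne j}P_0^{(l)} .
\]
The part $R_{\rm ch}$ describes waves guided along the coordinate axes. The other tensor products of the projections carry, at $\kappa=0$, only eigenvalues different from $\lambda_0$ and spectrum in $[\alpha^2+\nu_1,\infty)$. So $R_{\rm reg}$ is analytic in $(\lambda,\kappa)$ near $(\lambda_0,0)$. A real potential has $\cW(k)\ne0$ for $k>0$, so $\rho R_{\rm ch}\rho$ also continues analytically to such a neighborhood.

Eliminating the second component from $\cH F=\lambda F$ gives
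\[
(L-\lambda)f=\gamma Kf,\qquad K=u^2+\gamma q^2(\bar L+\lambda-\gamma u^2)^{-1}\bar q^2 .
\]
The function $f=(1-\gamma RK)^{-1}e\in\rho^{-1}L^2$ solves this equation provided that
\begin{equation}\label{fesh}
\lambda=\lambda_*-\gamma\left(e,K(1-\gamma RK)^{-1}e\right).
\end{equation}
Equation (\ref{fesh}) has a unique analytic solution $\lambda(\gamma,\kappa)$ near $\lambda_0$. If $\Im\lambda>0$, then $f=e+\gamma RKf$ belongs to $H^2$, and $\lambda$ is a true eigenvalue.

\subsubsection{The growth rate}

Parity maps $\kappa$ to $-\kappa$, so $\lambda$ is even in $\kappa$. At $\kappa=0$, the function $e$ is a sum of terms that are odd in exactly two variables and even in the rest. The operators $K$ and $R$ preserve this class, and $R_{\rm ch}$ vanishes on it. Equation (\ref{fesh}) is then real, and so is $\lambda(\gamma,0)$.

Next we expand (\ref{fesh}) in $\gamma$. The pairing of two $\PT$-symmetric functions is real, so up to second order only $R_{\rm ch}$ can give an imaginary part:
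\[
\Im\lambda=-n\gamma^2\Im\left(y,(\ell-\lambda_*-i0)^{-1}P_*y\right)+O(\gamma^3).
\]
Here $y(x_1)$ is the pairing of $u^2e$ with $\chi_0$ in each of $x_2,\dots,x_n$. For odd $p$ we have $(\chi_0,s^{2\alpha}\chi_p)=i\kappa j_p+O(\kappa^2)$ with $j_p$ real. Therefore
\[
y=i\kappa c\,s^{2\alpha}(j_1\chi_m+j_m\chi_1)+O(\kappa^2),\qquad c>0 .
\]
Let $\phi_k$ be the real odd solution of $\ell_0\phi_k=\lambda_0\phi_k$ with unit amplitude at infinity. For real odd localized $f$, the spectral theorem gives $\Im(f,(\ell_0-\lambda_0-i0)^{-1}f)=(f,\phi_k)^2/(2k)$.

The real analytic function $\Im\lambda$ is thus divisible by $\gamma^2\kappa^2$, and (\ref{rate}) holds with
\[
\Gamma_0=\frac{nc^2}{2k}\,(j_1N_m+j_mN_1)^2,\qquad N_p=(\phi_k,s^{2\alpha}\chi_p)\big|_{\kappa=0}.
\]
The positive sign comes from the factor $(i\kappa)^2$, as in \cite{Zheng}. It remains to show that $\Gamma_0\ne0$.

\subsubsection{Nonvanishing of the coupling}

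This property does not depend on the normalization of the $\chi_p$, so we may use Darboux transformations. Define
\[
S_p^\pm=\pm\partial_x+(\alpha-p)\tau-ic_p\kappa s^\beta,\qquad c_0=1,\qquad c_{p+1}=c_p\,\frac{2(\alpha-p)-\beta}{2(\alpha-p)+\beta-2}.
\]
Direct calculation gives $\ell=S_0^-S_0^+$ and $S_p^+S_p^-=S_{p+1}^-S_{p+1}^++2(\alpha-p)-1+O(\kappa^2)$. Hence we can take $\chi_0=\chi$ and
\begin{equation}\label{darb}
\chi_p=S_0^-\cdots S_{p-1}^-\left(s^{\alpha-p}e^{ic_p\kappa\Theta}\right)+O(\kappa^2).
\end{equation}
Let $I_\sigma=\int s^\sigma$, so that $I_{\sigma+2}=\sigma I_\sigma/(\sigma+1)$ and $\int s^\sigma\tau\Theta=I_{\sigma+\beta}/\sigma$. Since $S_0^+\chi=0$,
\[
(\chi_0,s^{2\alpha}\chi_1)=\int(s^{2\alpha})'s^{2\alpha-1}e^{i(1+c_1)\kappa\Theta}+O(\kappa^2),\qquad
j_1=-\frac{4\alpha(2\alpha-1)\,I_{4\alpha+\beta-1}}{(4\alpha-1)(2\alpha+\beta-2)}\ne0 .
\]
Next, put $b_\sigma=(\phi_k,s^\sigma\tau)$. Applying $\ell_0-\lambda_0$ to $s^\sigma\tau$ and pairing with $\phi_k$ gives
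\begin{equation}\label{rec}
(\sigma^2+k^2)\,b_\sigma=(\sigma+1-\alpha)(\sigma+2+\alpha)\,b_{\sigma+2}.
\end{equation}
For large $\sigma$ the integral $b_\sigma$ concentrates at the origin and has the sign of $\phi_k'(0)\ne0$. By (\ref{rec}), $b_\sigma\ne0$ for all $\sigma>\alpha-1$. In particular $N_1=(2\alpha-1)b_{3\alpha-1}\ne0$, which proves Theorem 3 for $m=1$.

Let now $m\ge3$. By (\ref{darb}), $j_m$ is a finite combination of $I_\sigma$ and $I_\sigma/(\sigma-\beta)$, with $\sigma=4\alpha+\beta-m+2p$, $p\ge0$. The coefficients are polynomials in $\alpha$ and $c_1,\dots,c_m$. Since $m$ is odd and $\beta\in\{1,\alpha\}$, the ratio $j_m/j_1$ is a rational function of $\alpha$ whose poles are rational numbers. Also by (\ref{darb}),
\[
N_m=\sum_{p=0}^{(m-1)/2}A_p(\alpha)\,b_{3\alpha-m+2p},\qquad A_0=\prod_{p=0}^{m-1}(2\alpha-m-p),
\]
with polynomials $A_p$. By (\ref{rec}), $N_m/N_1$ is rational in $\alpha$, and its term with $p=0$ contains the denominator
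\[
(3\alpha-m)^2+k^2=8\alpha^2-(4m-2)\alpha-1 .
\]
The roots of this quadratic are irrational, because $(2m-1)^2+8$ is not a square. At these roots the numerator of the term does not vanish, being a product of linear factors with rational zeros. The other quadratic denominators take the values $4p(3\alpha-m+p)\ne0$, $p\ge1$.

So $N_m/N_1$ has an irrational pole, and $N_m/N_1+j_m/j_1$ is not identically zero. We add its finitely many zeros in the interval under consideration to $\mathcal A$. This completes the proof of Theorem 3. \qed

\section{3D light bullets in an alternative $\PT$-symmetric potential}

\subsection{The radial potential and an exact solution}

The potential (\ref{pot}) does not decay along the axes, which obstructs a nonlinear stability proof for $n\ge2$. To remove this obstruction in 3D, let $r=|\bm x|$ and put
\[
u=\frac{\tau(r)\,s^\alpha(r)}{r},\qquad \Theta=x_1s(r),\qquad q=ue^{i\kappa\Theta},
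\]
\begin{equation}\label{rad}
V=(\alpha+1)(\alpha+2)s^2(r)+\kappa^2|\nabla\Theta|^2-\gamma u^2,\qquad W=-\kappa u^{-2}\,\nabla\cdot(u^2\nabla\Theta).
\end{equation}
This potential is smooth, $\PT$-symmetric and exponentially localized, and $W\not\equiv0$ for $\kappa\ne0$. We have $(ru)''=[\alpha^2-(\alpha+1)(\alpha+2)s^2]\,ru$. Hence $L=-\nabla^2+\alpha^2-V-\gamma u^2-iW$ annihilates $q$, and $\psi=\phi_0qe^{i\alpha^2z}$ is an exact light bullet of (\ref{nls}). The function $\Psi=\phi_0^{-1}e^{-i\alpha^2z}\psi$ again obeys (\ref{Psi}).

\subsection{Stability of the light bullets}

\begin{theorem}
Let $0<\alpha<1$. For the potential (\ref{rad}), the conclusions of Theorem 2 hold in $H^1(\mathbb R^3)$ if $|\kappa|+|\gamma|+d$ is sufficiently small.
\end{theorem}

\begin{proof}
We first check that $0$ is the only eigenvalue of $L_0$, that it is simple, and that the threshold $\alpha^2$ is not a resonance. The radial sector reduces to the odd states of the P\"oschl--Teller well of index $\alpha+1\in(1,2)$. There is exactly one such bound state, and no odd threshold resonance. In the other sectors the centrifugal term exceeds $2/\sinh^2r$, and $(\alpha+1)(\alpha+2)<6$. The operator $-\partial_r^2+2/\sinh^2r-6s^2$ is nonnegative, since it annihilates the positive function $\tau^2$. So these sectors have no eigenvalue or resonance at or below the threshold. Eigenvalues above it are absent for exponentially decaying potentials \cite{RS}.

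For a real, rapidly decaying potential with these properties, solutions of $i\eta_z=L_0\eta+F$ satisfy the endpoint Strichartz estimate \cite[Assumption 1 and the remark after it]{GNT}
\[
\|\Pi_c\eta\|_{L^\infty_zH^1\cap L^2_zW^{1,6}}\le C\left(\|\eta(0)\|_{H^1}+\|F\|_{L^2_zW^{1,6/5}}\right),
\]
where $\Pi_c$ is the orthogonal projection onto $u^\perp$.

The construction of Sec.~3.2.1 applies in 3D, with $\kappa=\gamma=0$ as the reference point and $|\gamma|$ added to $\varepsilon$. It gives (\ref{mod}), with $\sP_d=\Pi_d$, and (\ref{xi}). Thus $\eta=e^{i\theta}\xi$ solves the above equation with
\[
F=e^{i\theta}\left[G-\gamma u^2(\xi+\bar\xi)-\gamma|\xi|^2\xi\right].
\]
We have $\|\xi\|_\rho\le C\|\xi\|_{W^{1,6}}$ and $\||\xi|^2\nabla\xi\|_{L^{6/5}}\le\|\xi\|_{L^3}^2\|\nabla\xi\|_{L^6}$. H\"older's inequality and $Q_a\in\rho^3H^2$ handle the remaining terms, so that $\|F\|_{W^{1,6/5}}\le C\varepsilon\|\eta\|_{W^{1,6}}$.

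For small $\varepsilon$, this term and $\Pi_d\eta$ are absorbed in the left-hand side of the Strichartz estimate. We obtain $\|\eta\|_{L^\infty_zH^1\cap L^2_zW^{1,6}}\le Cd$, and hence $M+D\le Cd$. The proof now ends as for Theorem 2, with $\|\eta\|_{W^{1,6}}^2$ as the integrable majorant.
\end{proof}

\section{Conclusions and discussions}

We have proved that, for $0<\alpha<1$, the exact GS-II solitons are linearly stable in every dimension. For weak gain-loss this includes all but countably many defocusing amplitudes. In 1D, the stability is nonlinear and asymptotic, and it extends, with countably many possible exceptions, to focusing amplitudes up to the birth of the first internal mode. For $n\ge2$, small amplitude and weak gain-loss, $\alpha=1$ separates stability from instability, apart from a discrete set of possible exceptions. The growth rate on the unstable side is proportional to $\phi_0^4w_0^2$, and could easily be missed in a simulation of finite length. We have also given exact 3D light bullets that are nonlinearly stable.

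Several questions remain open. Except for the range $|w_0|<\alpha+\frac12$ in Theorem 1(a), our smallness conditions are not explicit. Theorem 3 covers the values $\alpha=2,3$ used in \cite{CYM}, but only at small amplitude, so it does not decide the simulated case $\phi_0=2$. The value $\alpha=1$, where $\ell_0$ has a threshold resonance, is not treated. Finally, nonlinear stability in the potentials (\ref{pot}) with $n\ge2$ would require control of the slowly decaying waves guided along the axes.

\end{document}
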